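\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{\bf Local supersymmetry in non-Riemannian Double Field Theory: constraints, uniqueness and dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the local supersymmetry of ${\cal N}=1$ Double Field Theory preserves a non-Riemannian geometry of type $(n,\bar n)$. We treat every type and any gauge algebra, to all orders in fermions. For $n\bar n\neq0$ the unconstrained geometry keeps at most half of the sixteen supersymmetries. It keeps all of them if it is foliated and $\bar n$ components of the gravitino vanish. We prove that every supersymmetric set of constraints implies these conditions, provided they hold at one point of each transverse slice. The proviso cannot be dropped: there are non-foliated string Newton--Cartan solutions whose type survives all local supersymmetry transformations. On the foliated geometries the field equations split into unconstrained supergravities on the leaves and a linear system that contains the Poisson equation. The foliated theory and this splitting extend to all higher-derivative corrections that are polynomial in the generalized fluxes.
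\end{abstract}

\section{Introduction}

The generalized metric of Double Field Theory (DFT) \cite{DFT} need not come from an invertible spacetime metric. Morand and Park \cite{PM} labelled the possibilities by two integers $(n,\bar n)$. Type $(1,1)$ contains the string Newton--Cartan and torsional Newton--Cartan (TNC) geometries \cite{GGVZ}. Lescano \cite{L} inserted the $(n,n)$ frame into ${\cal N}=1$ DFT \cite{SDFT}, and so obtained an action and transformation rules for minimal ten-dimensional supergravity at leading order in fermions. No constraint is placed there on the non-Riemannian fields. However, $n\bar n$ of the variations of a generalized metric change its type \cite{CP}, and we will see that supersymmetry generates them.

More is known for the Lorentzian $(1,1)$ geometry. Bergshoeff, Lahnsteiner, Romano, Rosseel and \c{S}im\c{s}ek \cite{BLRRS} made the non-relativistic string limit of minimal supergravity supersymmetric by imposing a foliation constraint. Heterotic limits were studied in \cite{BR,LO}, and their bosonic four-derivative terms in \cite{L4}. Recently Kupka and Smith \cite{KS} formulated the string limit and its heterotic extension in generalized geometry, with supersymmetry to all orders in fermions. These works construct the theory defined by a particular limit. Here we assume only that the type is fixed, and ask which supersymmetric theories are then possible. We obtain the following results.

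\begin{itemize}
\item We find exactly which supersymmetries preserve the unconstrained model of \cite{L}. For $1\le n\le4$ there are $2^{4-n}$ of them (Proposition \ref{free}).
\item For every type we construct a foliated theory with sixteen local supersymmetries, including gauge multiplets and all fermionic orders. We prove that it is the largest such theory, up to a boundary condition (Theorem \ref{main}(a)--(c)).
\item We show that the boundary condition is needed. Already for type $(1,1)$ there is a supersymmetric field space containing solutions that violate the constraint of \cite{BLRRS} (Theorem \ref{main}(d)).
\item We reduce the foliated theory to unconstrained supergravity in $10-n$ dimensions together with linear equations. The construction and the reduction also hold with higher-derivative corrections of flux type (Theorem \ref{red}).
\end{itemize}

The existence of the two-derivative Lorentzian $(1,1)$ theory is due to \cite{BLRRS,KS}. To our knowledge the other statements are new. Our starting point is the action of Kupka, Strickland-Constable and Valach \cite{KSV}, which we recall in Section 2. Section 3 contains the proofs and ends with examples, including TNC geometry. Section 4 lists what remains open.

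\section{Flux formulation at fixed non-Riemannian type}

We set up the theory in four steps, in the flux formalism \cite{FF} and with the normalizations of \cite{KSV}. Flat indices are $A=(a,\bar A)$. The index $a$, which is underlined in \cite{L}, takes ten values and belongs to the Lorentz factor that acts on spinors.

\begin{enumerate}
\item {\bf Double geometry.} We solve the strong constraint by working on a manifold of dimension $D$, which need not be ten. Let $\mathfrak g$ be a Lie algebra, possibly zero, with a nondegenerate invariant form $\Tr$. A generalized vector $V=v+\alpha+s$ consists of a vector field, a one-form and a $\mathfrak g$-valued function. The pairing and the generalized Lie derivative are
\begin{align}
\la V,V'\ra&=\alpha(v')+\alpha'(v)+\Tr ss',\nonumber\\
[V,V']&=L_vv'+\big(L_v\alpha'-i_{v'}\dd\alpha+\Tr s'\dd s\big)+\big(L_vs'-L_{v'}s+[s,s']\big).\label{bracket}
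\end{align}

\item {\bf Fundamental fields.} The bosons are the dilaton $d$ and a frame $E_A$ with constant block-diagonal $\eta_{AB}=\la E_A,E_B\ra$. The block $\eta_{ab}$ has signature $(9,1)$ or $(5,5)$. The vector part of $E_A$ is $E_A{}^\mu$, and on functions $E_A$ means $E_A{}^\mu\partial_\mu$. The fluxes are
\begin{equation}
F_{ABC}=\la[E_A,E_B],E_C\ra,\qquad F_A=e^{2d}\partial_\mu(e^{-2d}E_A{}^\mu),
\end{equation}
with $F_{ABC}$ totally antisymmetric. The fermions $\Psi_{\bar A}$ and $\rho$ are Majorana--Weyl spinors of opposite chirality, and $\Psi_{\bar A}$ includes the gaugini. We use $\{\gamma_a,\gamma_b\}=2\eta_{ab}$ and $\slashed k=k^a\gamma_a$. Fields take values in a finitely generated Grassmann algebra. The \emph{body} of a field is its part of Grassmann degree zero.

A configuration has \emph{type} $(n,\bar n)$ if the $10\times D$ matrix $E_a{}^\mu$ has constant rank $r=10-n=D-\bar n$. Precisely, we require that locally, after reordering rows and columns,
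\begin{equation}
(E_a{}^\mu)=\begin{pmatrix}P&Q\\R&T\end{pmatrix},\qquad U:=T-RP^{-1}Q=0,\label{U}
\end{equation}
where $P$ is an invertible $r\times r$ block. Let $k_I$, $I=1,\dots,n$, be the rows of $(-RP^{-1},\,1)$. Let $\bar x^i$, $i=1,\dots,\bar n$, be the columns of $\binom{-P^{-1}Q}{1}$. When $U=0$,
\begin{equation}
k_I^aE_a{}^\mu=0,\qquad E_a{}^\mu\bar x^i_\mu=0.\label{kernels}
\end{equation}
We write $K$ for the span of the $k_I$ and $H^{\mu\nu}=2E_a{}^\mu E^{a\nu}$ for the degenerate inverse metric.

For $\mathfrak g=0$ the generalized vectors $k_I^aE_a$ are one-forms, the $x^I$ of \cite{PM}, and $(n,\bar n)$ are the integers of that paper. In this case $K$ is totally null, so $n\le1$ in signature $(9,1)$ and $n\le5$ in signature $(5,5)$. With gauge fields $K$ need not be null. The condition $n=\bar n$ of \cite{L} is equivalent to $D=10$.

\item {\bf Symmetries.} Besides generalized diffeomorphisms and double Lorentz transformations, there is a local supersymmetry whose parameter $\epsilon$ has the chirality of $\Psi_{\bar A}$:
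\begin{align}
\delta E_a&=\tfrac14(\bar\epsilon\gamma_a\Psi^{\bar B})E_{\bar B},\qquad
\delta E_{\bar A}=-\tfrac14(\bar\epsilon\gamma^b\Psi_{\bar A})E_b,\qquad
\delta d=-\tfrac18\bar\rho\epsilon,\nonumber\\
\delta\Psi_{\bar A}&=\nabla_{\bar A}\epsilon+\tfrac18\big[(\bar\Psi_{\bar A}\rho)\epsilon+(\bar\Psi_{\bar A}\gamma_c\epsilon)\gamma^c\rho-(\bar\rho\epsilon)\Psi_{\bar A}\big],\label{susy}\\
\delta\rho&=\slashed\nabla\epsilon+\tfrac1{192}\Omega_{abc}\gamma^{abc}\epsilon-\tfrac18(\bar\rho\epsilon)\rho.\nonumber
\end{align}
Here $\Omega_{abc}=\bar\Psi_{\bar A}\gamma_{abc}\Psi^{\bar A}$ and
\begin{equation}
\nabla_{\bar A}=E_{\bar A}-\tfrac14F_{\bar Abc}\gamma^{bc},\qquad
\slashed\nabla=\gamma^a(E_a+\tfrac12F_a)-\tfrac1{12}F_{abc}\gamma^{abc}.
\end{equation}
The derivative $\slashed\nabla\Psi_{\bar A}$ has the extra term $-F_{a\bar A\bar B}\gamma^a\Psi^{\bar B}$. The spinors of \cite{KSV} are ours multiplied by $e^{-d}$.

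\item {\bf Action principle.} The action is $\int\dd^Dx\,e^{-2d}\mathcal L$ with
\begin{align}
\mathcal L&=\cR+\bar\Psi_{\bar A}\slashed\nabla\Psi^{\bar A}+\bar\rho\slashed\nabla\rho-2\bar\Psi^{\bar A}\nabla_{\bar A}\rho-\tfrac1{768}\Omega_{abc}(\bar\rho\gamma^{abc}\rho+2\Omega^{abc}),\label{action}\\
\cR&=-4E_aF^a-2F_aF^a+\tfrac13F_{abc}F^{abc}+F_{ab\bar C}F^{ab\bar C}.\nonumber
\end{align}
As in \cite{CP}, we impose the field equations of all variations, including those that change the type. For $\delta E_A=h_A{}^BE_B$ one has
\begin{equation}
\delta F_{ABC}=3E_{[A}h_{BC]}+3h_{[A}{}^DF_{BC]D},\qquad
\delta F_A=(E_B+F_B)h_A{}^B-2E_A\delta d.\label{varF}
\end{equation}
Using also the identity $(E^C+F^C)F_{ABC}=2E_{[A}F_{B]}$, the bosonic action varies into $-\int e^{-2d}(2\cR\,\delta d+4h^{a\bar B}\cR_{a\bar B})$, where
\begin{equation}
\cR_{a\bar B}=E_aF_{\bar B}+(E^{\bar C}+F^{\bar C})F_{\bar Ba\bar C}-F_a{}^{b\bar C}F_{\bar Bb\bar C}.\label{ricci}
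\end{equation}
The gravitino equation is
\begin{equation}
\slashed\nabla\Psi_{\bar A}-\nabla_{\bar A}\rho-\tfrac1{768}(\bar\rho\gamma_{abc}\rho+4\Omega_{abc})\gamma^{abc}\Psi_{\bar A}=0.\label{graveq}
\end{equation}
\end{enumerate}

We quote two results about this theory.

\emph{Invariance} \cite[Section 3.1.1]{KSV}. The action is invariant under (\ref{susy}) to all orders in fermions, for any $D$ and any rank of $E_a{}^\mu$. The only condition is that the barred index does not take exactly one value, which we assume.

\emph{Closure} \cite[eqs.~(11)--(13)]{BV}. In $D=10$ the commutator of two supersymmetries is a sum of gauge transformations with field-dependent parameters and of terms proportional to the fermionic field equations. In frame variables the gauge transformations are a generalized diffeomorphism, a double Lorentz transformation and a supersymmetry. The result is stated for invertible $E_a{}^\mu$ in signature $(9,1)$. Since it is a polynomial identity in the frame and its derivatives, it extends to degenerate frames by continuity and to signature $(5,5)$ by complexification. We use closure only in Section \ref{branch}.

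\section{${\cal N}=1$ supersymmetry for a general non-Riemannian type}

\subsection{General construction}

We write $\epsilon=\theta\zeta$, with $\theta$ a new Grassmann generator and $\zeta$ an arbitrary commuting spinor field. If $\Phi$ is a configuration, so is $\Phi+\delta_\epsilon\Phi$, and the two have the same body. Because $\theta^2=0$, any local function $X$ of the fields obeys $X(\Phi+\delta_\epsilon\Phi)=X(\Phi)+\delta_\epsilon X(\Phi)$ exactly.

A \emph{supersymmetric sector} is a class of configurations of type $(n,\bar n)$ that is closed under $\Phi\mapsto\Phi+\delta_\epsilon\Phi$ for all $\epsilon$. The field equations are not assumed. If a local function vanishes on a sector, so does its variation. The union of all sectors is again a sector, which we call $\cM$. It consists of the configurations on which $U$ and all its iterated variations vanish.

By (\ref{kernels}), the one-forms $\bar x^i$ are orthogonal to all the $E_a$. Hence $\bar x^i=\bar x^{i\bar A}E_{\bar A}$, with $\bar x^i_{\bar A}=E_{\bar A}{}^\mu\bar x^i_\mu$ and $\bar x^{i\bar A}E_{\bar A}{}^\mu=0$. We define
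\begin{equation}
\lambda^i=\bar x^i_{\bar A}\Psi^{\bar A},\qquad
\omega^i_{ab}=\dd\bar x^i(E_a,E_b)=-\bar x^{i\bar A}F_{\bar Aab}.\label{lo}
\end{equation}
The last equality holds because both sides are minus $\bar x^i$ evaluated on the Lie bracket of the vector parts of $E_a$ and $E_b$. At each point, let $\cS_K$ be the space of spinors with the chirality of $\epsilon$ that are annihilated by the bodies of all the $\slashed k_I$.

\begin{proposition}\label{free}
Supersymmetry acts on the type condition by
\begin{equation}
\delta U_I{}^i=\tfrac14\,\bar\epsilon\,\slashed k_I\lambda^i.\label{dU}
\end{equation}
If $n\bar n=0$ it always preserves the type. If $n\bar n>0$, it preserves the type for every gravitino if and only if $\slashed k_I\epsilon=0$ for all $I$. If the body of $K$ is not totally null, then $\cS_K=0$. If it is totally null, then $\dim\cS_K=2^{4-n}$ for $n\le4$, and $\dim\cS_K$ is $1$ or $0$ for $n=5$, depending on chirality.
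\end{proposition}

\begin{proof}
Differentiating (\ref{U}) gives $\delta U_I{}^i=k_I^a\,\delta E_a{}^\mu\,\bar x^i_\mu$, which is (\ref{dU}). The $\lambda^i$ are independent components of the gravitino, so the criterion follows. Since $\slashed k^2=k^2$, a non-null $k$ annihilates no spinor. A totally null $K$ supplies $n$ of the five annihilation operators in a Fock description of the 32-component spinors. Their common kernel has dimension $2^{5-n}$, and for $n\le4$ it is divided equally between the chiralities.
\end{proof}

The unconstrained $(1,1)$ model of \cite{L} therefore has eight local supersymmetries. The other eight move it out of its field space. A comparable halving appears in eleven dimensions \cite{BBLR}.

We call a configuration \emph{foliated} if
\begin{equation}
\lambda^i=0,\qquad\omega^i_{ab}=0.\label{fol}
\end{equation}
The second condition says that the common kernel of the $\bar x^i$ is integrable. For type $(1,1)$ it reads $\bar x\wedge\dd\bar x=0$, the constraint of \cite{BLRRS}.

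We call a piecewise smooth curve \emph{transverse} if its velocity is the body of $u^aE_a{}^\mu$, with $u$ piecewise smooth. For $n=1$ we also require $u\perp K$, so that the velocity lies in the image of $H^{\mu\nu}$. For $n\ge2$ the vector $u$ is arbitrary. A \emph{transverse slice} is the set of points that can be joined to a given point by transverse curves.

\begin{theorem}\label{main}
Let $n\bar n>0$. The following statements hold for any $\mathfrak g$ and to all orders in fermions.
\begin{itemize}
\item[(a)] The foliated configurations form a supersymmetric sector.
\item[(b)] A configuration in any supersymmetric sector is foliated near every point where $\cS_K=0$. If $n\ge3$, the body of $\omega^i$ vanishes everywhere.
\item[(c)] If a configuration in any supersymmetric sector satisfies (\ref{fol}) at one point of each transverse slice, it is foliated everywhere.
\item[(d)] In $D=10$, the sector $\cM$ contains non-foliated solutions of the field equations for every $n\ge1$ for which $\eta_{ab}$ admits a totally null $n$-plane. For $n=1,2$ these can be chosen purely bosonic.
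\end{itemize}
\end{theorem}

Part (a) follows from a selection rule that we will use several times. It is a flux version of the index-counting argument known for plane waves and chiral null models \cite{HT}.

The \emph{elementary fields} are $F_{ABC}$, $F_A$, $\Psi_{\bar A}$, $\rho$, the supersymmetry and Lorentz parameters, and all their iterated flat derivatives. A \emph{flux polynomial} is a polynomial in these with constant coefficients, in which every barred index sits on an elementary field and is either free or contracted with $\eta^{\bar A\bar B}$. Choose a basis of the barred space containing pairs of null vectors, so that
\begin{equation}
V_{\bar A}W^{\bar A}=V_{\bar a}W^{\bar a}+V_iW^i+V^iW_i.\label{split}
\end{equation}

\begin{lemma}\label{select}
Suppose that every elementary field with an upper null index $i$ vanishes. Then a flux polynomial with a free upper null index vanishes. In any other flux polynomial all barred sums can be restricted to $\bar a$, so the only null indices that occur are the free ones. The same holds with upper and lower exchanged.
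\end{lemma}

\begin{proof}
A free upper null index sits on a vanishing factor in each monomial. The last two terms of any contraction (\ref{split}) also contain such a factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By the Frobenius theorem, which also holds for Grassmann-valued coefficients, the $\bar x^i$ span the same space as the differentials of local functions $t^i$. These differentials span a totally null subspace of the barred space. After a barred Lorentz rotation, (\ref{fol}) therefore becomes
\begin{equation}
E^i=\dd t^i,\qquad\Psi^i=0.\label{adapted}
\end{equation}
An exact one-form has no vector part, and $[\dd t^i,\,\cdot\,]=0$ by (\ref{bracket}). Hence $E^i$ vanishes as a derivative, and $F^i=F^i{}_{AB}=0$. Lemma \ref{select} applied to (\ref{susy}) gives $\delta E^i=0$ and $\delta\Psi^i=0$.

The transformed configuration thus obeys (\ref{adapted}) with the same $t^i$. Its matrix $E_a{}^\mu$ annihilates the $\bar n$ forms $\dd t^i$ and still has an invertible block $P$. It is therefore of type $(n,\bar n)$ and foliated.
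\end{proof}

\subsection{Uniqueness}

If one assumes $\lambda^i=0$, a single variation gives $\omega^i=0$. But (\ref{dU}) requires only $\slashed k_I\lambda^i=0$, which for type $(1,1)$ can leave eight components of $\lambda$ free. To control them we follow four successive variations of $U$.

We write $O(\lambda)$ for a linear combination of the undifferentiated components of the $\lambda^i$, with coefficients that are smooth local functions of the fields and parameters. The symbols $O(\lambda,\omega)$ and $O(\lambda,\partial\lambda,\omega)$ are defined in the same way. All identities in this subsection hold on $\cM$, so they can be both differentiated and varied.

\paragraph{The variations of $\lambda$ and $\omega$.} Varying (\ref{kernels}) gives
\begin{equation}
\delta\bar x^i(E_a)=-\tfrac14\bar\epsilon\gamma_a\lambda^i.\label{dx}
\end{equation}
The last $\bar n$ components of $\bar x^i$ are constant and $P$ is invertible, so $\delta\bar x^i=O(\lambda)$. In addition $\bar x^i_\mu\,\delta E_{\bar A}{}^\mu=0$ and $\bar x^{i\bar A}E_{\bar A}\epsilon=0$. Equations (\ref{susy}) and (\ref{lo}) then give
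\begin{equation}
\delta\lambda^i=\tfrac14\omega^i_{ab}\gamma^{ab}\epsilon+O(\lambda).\label{dl}
\end{equation}
For $\omega^i$ we have
\begin{align*}
\delta\omega^i_{ab}={}&E_a\big(\delta\bar x^i(E_b)\big)-E_b\big(\delta\bar x^i(E_a)\big)-\delta\bar x^i([E_a,E_b])\\
&+\dd\bar x^i(\delta E_a,E_b)+\dd\bar x^i(E_a,\delta E_b).
\end{align*}
The $E_c{}^\mu$ span the common kernel of the $\bar x^j$, and $\bar x^j(\delta E_a)=O(\lambda)$. So $\delta E_a{}^\mu$ is a combination of the $E_c{}^\mu$ plus $O(\lambda)$, and the second line is $O(\lambda,\omega)$. With (\ref{dx}) we obtain
\begin{equation}
\delta\omega^i_{ab}=\tfrac14\bar\epsilon\,(\gamma_aE_b\lambda^i-\gamma_bE_a\lambda^i)+O(\lambda,\omega).\label{do}
\end{equation}

\paragraph{First variation.} By (\ref{dU}),
\begin{equation}
\slashed k_I\lambda^i=0.\label{one}
\end{equation}
If $\cS_K=0$ at a point, the map $\lambda\mapsto(\slashed k_I\lambda)_I$ has an injective body near that point. It then has a left inverse, so $\lambda^i=0$ there. Supersymmetry does not change bodies, so we may vary this conclusion. By (\ref{dl}) and the linear independence of the $\gamma^{ab}$ on chiral spinors, $\omega^i=0$. This proves the first claim of (b).

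\paragraph{Second variation.} Let $k$ be one of the $k_I$. Varying (\ref{one}) gives $\slashed k\,\omega^i_{ab}\gamma^{ab}\epsilon=O(\lambda)$. By (\ref{kernels}) we have $k^a\omega^i_{ab}=0$, so the left side equals $k_a\omega^i_{bc}\gamma^{abc}\epsilon$. The $\gamma^{abc}$ are also linearly independent on chiral spinors. Therefore
\begin{equation}
k\wedge\omega^i=O(\lambda).\label{two}
\end{equation}
The right side has zero body. A two-form whose wedge product with three independent vectors vanishes is zero. This proves the second claim of (b).

\paragraph{Third variation.} Let $u,v$ run over a basis of $k^\perp$ that depends smoothly on $k$, and put $E_u=u^aE_a$. Contract (\ref{two}) with $u$, $v$ and a vector $\ell$ such that $k\cdot\ell=1$. This gives $u^av^b\omega^i_{ab}=O(\lambda)$. Varying with constant $\epsilon$ and using (\ref{dl}) and (\ref{do}), we find
\begin{equation}
\slashed u\,E_v\lambda^i-\slashed v\,E_u\lambda^i=O(\lambda,\omega).\label{three}
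\end{equation}

The left side determines all the $E_u\lambda^i$. To see this, let $\mu$ be a linear map from $k^\perp$ to spinors with $\slashed u\mu(v)=\slashed v\mu(u)$. For any real $k\ne0$, the space $k^\perp$ contains three orthogonal non-null vectors $u_1,u_2,u_3$. Write $\mu(u_p)=\slashed u_p\nu_p$. The condition becomes $\nu_p=-\nu_q$ for $p\neq q$, so all three $\nu_p$ vanish. Then $\slashed u_1\mu(v)=0$ for every $v$, and $\mu=0$.

The linear map in (\ref{three}) is thus injective for every $k\neq0$, null or not. It has a left inverse that is smooth in $k$, and so
\begin{equation}
E_u\lambda^i=O(\lambda,\omega),\qquad u\in k^\perp.\label{tl}
\end{equation}

\paragraph{Fourth variation.} Vary (\ref{tl}) with constant $\epsilon$. By (\ref{dl}), the left side gives $\frac14(E_u\omega^i_{ab})\gamma^{ab}\epsilon+O(\lambda,\partial\lambda)$. By (\ref{dl}) and (\ref{do}), the right side gives $O(\lambda,\partial\lambda,\omega)$. Hence
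\begin{equation}
E_u\omega^i_{ab}=O(\lambda,\partial\lambda,\omega),\qquad u\in k^\perp.\label{to}
\end{equation}
If $n\ge2$, the spaces $k_1^\perp$ and $k_2^\perp$ together span all ten directions. Equations (\ref{tl}) and (\ref{to}) then hold for every $u$.

\begin{proof}[Proof of Theorem \ref{main}(c)]
On the given configuration, (\ref{tl}) and (\ref{to}) take the form
\begin{equation}
E_u\lambda=M_1\lambda+N_1\omega,\qquad E_u\omega=M_2\omega+N_2\lambda+N_3^\mu\partial_\mu\lambda,\label{transport}
\end{equation}
with smooth Grassmann-valued matrices that are linear in $u$. Since $\lambda$ is odd and $\omega$ is even, we may take $N_1,N_2,N_3^\mu$ to be odd.

Suppose that $\lambda$ and $\omega$ have no terms of Grassmann degree below $p$ anywhere. This is trivially true for $p=0$. The same then holds for $\partial_\mu\lambda$, so the terms containing $N_1,N_2,N_3^\mu$ have degree at least $p+1$. The degree-$p$ part of (\ref{transport}) is therefore a homogeneous linear ordinary differential equation for the degree-$p$ part of $(\lambda,\omega)$ along any transverse curve.

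A curve is covered by finitely many charts (\ref{U}), and a change of chart acts linearly and invertibly on $(\lambda,\omega)$. The solution vanishes at one point of each slice, so it vanishes everywhere. Induction on $p$ completes the proof.
\end{proof}

\subsection{A branch without a foliation}\label{branch}

We now take $D=10$ and prove (d). Membership in $\cM$ involves arbitrarily many local parameters. The next lemma reduces it to a test with constant ones.

\begin{lemma}\label{const}
Let $\Phi$ solve the field equations. If $U$ and all its iterated variations with constant parameters vanish on $\Phi$, then $\Phi\in\cM$.
\end{lemma}

\begin{proof}
Expand $\delta_1\cdots\delta_qU$ in the parameters and their derivatives. Let $I_p$ be the ideal of local functions generated by the coefficients for $q\le p$, together with their spacetime derivatives. Then $\delta_\epsilon I_p\subset I_{p+1}$.

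Generalized diffeomorphisms and Lorentz transformations preserve $I_0$, which expresses the rank condition. Their commutator with a supersymmetry is a supersymmetry, so they preserve every $I_p$. A variation is linear in its parameter and in the derivatives of that parameter. These inclusions therefore hold for field-dependent parameters as well.

Let $J$ be the ideal generated by the field equations and their derivatives. Invariance of the action gives $\delta_\epsilon J\subset J$. Closure gives $[\delta_1,\delta_2]I_q\subset I_{q+1}+J$. Exchanging two adjacent variations in $\delta_1\cdots\delta_pU$ thus changes it by an element of $I_{p-1}+J$.

Assume inductively that $I_{p-1}$ vanishes on $\Phi$. Then $\delta_1\cdots\delta_pU(\Phi)$ is symmetric in the $p$ parameters. By (\ref{dU}) it contains no derivative of the innermost parameter, so by symmetry it contains no derivative of any parameter. Its value at a point is therefore its value for constant parameters, which is zero. Hence $I_p$ vanishes on $\Phi$.
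\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Take coordinates $(y^p,s^I,t^i)$ with $I,i=1,\dots,n$. Flat space of type $(n,n)$ has the frame
\[
e_a=\Big(\frac{\partial_p+\eta_{pq}\dd y^q}{\sqrt2},\ \dd s^I,\ \frac{\partial}{\partial s^I}\Big),\qquad
e_{\bar A}=\Big(\frac{\partial_p-\eta_{pq}\dd y^q}{\sqrt2},\ \dd t^i,\ \frac{\partial}{\partial t^i}\Big),
\]
with a constant basis of $\mathfrak g$ added to the barred vectors. Here $K$ is spanned by the $\dd s^I$. Put $t=t^1$ and deform the configuration to
\begin{equation}
E_a=e_a-W_a\partial_t,\qquad E^t=\dd t+W^ae_a-\tfrac12W^aW_a\partial_t,\qquad\Psi^t=\lambda.\label{family}
\end{equation}
The $W_a$ are affine functions of $(y,s)$ and $\lambda$ is constant. The remaining frame vectors, including $E_t=\partial_t$, are unchanged. The fields $d$ and $\rho$ and the other gravitino components are zero.

The only fluxes that differ from those of flat space are the constants
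\[
F^t{}_{ab}=-\omega_{ab},\qquad F^t{}_{a\bar b}=e_{\bar b}W_a,\qquad F^t=e_aW^a,
\]
where $\omega_{ab}=e_aW_b-e_bW_a$ and $\bar b$ runs over the barred directions other than the pair $t$. All elementary fields with a lower $t$ vanish.

We apply Lemma \ref{select} to this pair, with upper and lower exchanged. The field equations with a free lower $t$ vanish, and those with no $t$ are the equations of flat space. Those with a free upper $t$ contain that index only once, so they have no terms nonlinear in $\lambda$. By (\ref{ricci}) and (\ref{graveq}) they read $e_aF^t+e^{\bar b}F^t{}_{a\bar b}=0$ and $\gamma^ae_a\lambda=0$. Both hold, so (\ref{family}) is a solution.

For constant $\epsilon$, the rules (\ref{susy}) preserve the form (\ref{family}) and act by
\begin{equation}
\delta W_a=-\tfrac14\bar\epsilon\gamma_a\lambda,\qquad\delta\lambda=\tfrac14\omega_{ab}\gamma^{ab}\epsilon.\label{rigid}
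\end{equation}
Now impose, for all $k\in K$,
\begin{equation}
k^aW_a=0,\qquad\slashed k\lambda=0,\qquad k\wedge\omega=0.\label{exotic}
\end{equation}
The first condition is $U=0$. Under (\ref{rigid}) it varies into the second. The second varies into the third, since $k^a\omega_{ab}=0$. The third is invariant, since $\delta W_a$ is constant. By Lemma \ref{const}, every configuration (\ref{family}) that obeys (\ref{exotic}) lies in $\cM$.

For any $n$ we may take $W=0$ and $\lambda\neq0$ in $\cS_K$, orienting the frame so that $\cS_K\ne0$ when $n=5$. For $n=1,2$ we may instead take $\lambda=0$, a constant $w\ne0$, and
\begin{align}
n=1:&\quad W^ae_a=w\,y^1\dd s^1,&\bar x^1&=\dd t^1+w\,y^1\dd s^1,\label{contact}\\
n=2:&\quad W^ae_a=w\,s^1\dd s^2,&\bar x^1&=\dd t^1+w\,s^1\dd s^2.
\end{align}
Both choices satisfy (\ref{exotic}) and have $\omega\neq0$.
\end{proof}

The solution (\ref{contact}) is a Lorentzian string Newton--Cartan geometry with $\bar x\wedge\dd\bar x\neq0$. It does not contradict \cite{BLRRS}. Its supersymmetry variation is a nonzero $\lambda$, and the scaling used in that limit sends this component to zero.

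\subsection{Reduction to the leaves and higher-derivative corrections}

We return to (\ref{adapted}), for any $D$. Choose coordinates $(z^m,t^i)$ with $m=1,\dots,10-n$, and write $\hat A=(a,\bar a)$ and $\partial_i=\partial/\partial t^i$. The $E_{\hat A}$ are orthogonal to the $\dd t^i$, so they have no $\partial_i$ component. Orthonormality then gives
\begin{equation}
E_{\hat A}=e_{\hat A}+\cA_{\hat Ai}\,\dd t^i,\qquad
E_i=\partial_i-\cA_i+\big(b_{ij}-\tfrac12\la\cA_i,\cA_j\ra\big)\dd t^j.\label{frame}
\end{equation}
Here $e_{\hat A}(z,t)$ is a generalized frame on the leaf $t=\text{const}$, $\cA_i=\cA^{\hat A}{}_i\,e_{\hat A}$, and $b_{ij}$ is antisymmetric. Passing to the leaf is an instance of Courant reduction \cite{BCG}. We call $\varphi=(e_{\hat A},d,\Psi_{\bar a},\rho)$ the leaf fields, write $f$ for their fluxes, and put $\chi_i=\Psi_i$.

\begin{theorem}\label{red}
Consider any theory whose Lagrangian, Lorentz transformations and supersymmetry transformations are given by flux polynomials, or by formal series of them.
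\begin{itemize}
\item[(a)] The conditions (\ref{adapted}) are preserved by all supersymmetries, and by the Lorentz transformations with parameter $\Lambda^i{}_{\bar B}=0$.
\item[(b)] On (\ref{adapted}) the field equations are equivalent to two systems. The first consists of the field equations of the same Lagrangian for $\varphi$ on each leaf, which has dimension $10-n$ and type $(n,0)$. The second consists, for each $i$ separately, of linear equations on the leaf for $(\cA_i,\chi_i)$, with a source linear in $\partial_i\varphi$.
\item[(c)] For the Lagrangian (\ref{action}) and $n\le8$, every real-analytic family of bosonic leaf solutions extends to a full solution near any point where $H^{mn}\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
As in the proof of Theorem \ref{main}(a), every elementary field with an upper $i$ vanishes. Lemma \ref{select} gives $h^i{}_B=0$ and $\delta\Psi^i=0$, which is (a).

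By (\ref{bracket}), the leaf components of $[E_{\hat A},E_{\hat B}]$ form the leaf bracket of $e_{\hat A}$ and $e_{\hat B}$. Its $\dd t^i$ component is $\la\partial_ie_{\hat A},e_{\hat B}\ra+2e_{[\hat A}\cA_{\hat B]i}$. Hence $F_{\hat A\hat B\hat C}=f_{\hat A\hat B\hat C}$, $F_{\hat A}=f_{\hat A}$, and
\begin{equation}
F_{i\hat A\hat B}=\la\partial_ie_{\hat A},e_{\hat B}\ra+2e_{[\hat A}\cA_{\hat B]i}-f_{\hat A\hat B}{}^{\hat C}\cA_{\hat Ci},\qquad
F_i=-2\partial_id-\dv\cA_i,\label{Fi}
\end{equation}
where $\dv V=(e_{\hat A}+f_{\hat A})V^{\hat A}$. As derivatives, $E_{\hat A}=e_{\hat A}$ and $E_i=\partial_i-\cA^{\hat A}{}_ie_{\hat A}$. The elementary fields with no null index are thus those of the leaf. Those with a single lower $i$ are linear in $(\cA_i,\chi_i,\partial_i\varphi)$ and their leaf derivatives.

The independent field equations are the coefficients of $\delta d$, $\delta\rho$, $\delta\Psi^{\bar B}$ and $h^{a\bar B}$. The others follow by Lorentz invariance. By (\ref{varF}) and the rule $\int e^{-2d}(E_A+F_A)X=0$, these coefficients are flux polynomials with at most one free barred index. Their form does not depend on the dimension.

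Now apply Lemma \ref{select}. The equations with an upper $i$ vanish identically. Those with no null index are the leaf equations. In those with a lower $i$, each monomial contains that index exactly once, which gives the linearity.
\end{proof}

The leaf theory needs no constraint, by Proposition \ref{free}. For the Lagrangian (\ref{action}) the linear system is as follows. A barred Lorentz rotation that fixes the $E^i$ sets $\cA_{\bar ai}=b_{ij}=0$. Define
\[
\nabla_{\bar b}V_a=e_{\bar b}V_a-f_{\bar ba}{}^cV_c,\qquad
\nabla^{\bar b}X_{a\bar b}=(e^{\bar b}+f^{\bar b})X_{a\bar b}-f_a{}^{c\bar b}X_{c\bar b}.
\]
Equations (\ref{ricci}) and (\ref{Fi}) give $\cR_{ai}=e_aF_i+\nabla^{\bar b}F_{ia\bar b}$ and $F_{ia\bar b}=\la\partial_ie_a,e_{\bar b}\ra-\nabla_{\bar b}\cA_{ai}$. For vanishing fermions the linear equation is therefore
\begin{equation}
\nabla^{\bar b}\nabla_{\bar b}\cA_{ai}+e_a\dv\cA_i=\nabla^{\bar b}\la\partial_ie_a,e_{\bar b}\ra-2e_a\partial_id.\label{maxwell}
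\end{equation}
This is an equation of Maxwell type. On a flat $(1,1)$ background, the component of $\cA$ with $e_a=\partial_s$ is the longitudinal $B$-field, which is the Newton potential. The corresponding component of (\ref{maxwell}) is the Poisson equation. The fermionic partner follows from (\ref{graveq}), to all orders in fermions:
\begin{equation}
\Big[\slashed\nabla-\tfrac1{768}(\bar\rho\gamma_{abc}\rho+4\Omega_{abc})\gamma^{abc}\Big]\chi_i
=\big(E_i-\tfrac14F_{iab}\gamma^{ab}\big)\rho-F_{ia\bar b}\gamma^a\Psi^{\bar b}.
\end{equation}

\begin{proof}[Proof of (c)]
We must solve $\cR_{ai}=0$ for each $i$. We first derive a conservation law. A generalized diffeomorphism with compactly supported parameter $gE_i$ has $h_a{}^{\bar B}=gF_{ia}{}^{\bar B}-\delta_i^{\bar B}E_ag$. On leaf solutions $\cR=\cR_{a\bar b}=\cR_a{}^j=0$, and also $F_{ia}{}^j=0$. Invariance of the action thus gives $\int e^{-2d}\cR_{ai}\,e^ag=0$. Hence, for every $\cA_i$,
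\begin{equation}
(e^a+f^a)\cR_{ai}=0.\label{cons}
\end{equation}

For a covector $\xi$ put $p_a=e_a{}^m\xi_m$. Since $\la\xi,\xi\ra=0$, the principal symbol of the left side of (\ref{maxwell}) is $\cA\mapsto-p^2\cA+p\,(p\cdot\cA)$. Because $H^{mn}\ne0$, we can choose $z^1$ so that $p_a=e_az^1$ has $p^2\neq0$. The $e_a{}^m$ span the tangent space of the leaf, which has dimension at least two. We can therefore choose $q\perp p$ such that $q^ae_a$ is a nonzero vector field. This vector field is tangent to $z^1=0$.

We look for $\cA_i\perp p$ with initial data $\cA_i=0$ and $\partial\cA_i/\partial z^1=vq$ on $z^1=0$. The component $G=p^a\cR_{ai}$ contains no second derivative of $\cA_i$ in $z^1$. On the initial surface, $G=0$ is a linear first-order equation for $v$ with leading term $p^2q^ae_av$, and it has a local analytic solution.

The components of (\ref{maxwell}) orthogonal to $p$ form a Cauchy--Kowalevski system, which we solve with these data. Then $\cR_{ai}=Gp_a/p^2$, and (\ref{cons}) is a homogeneous linear equation for $G$ along $p^ae_a$. This vector field crosses the initial surface, so $G=0$.
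\end{proof}

The generalized Green--Schwarz deformations of \cite{BLM,LNR} are built from flux polynomials. Applied to \cite{LNR}, Theorem \ref{red} gives a supersymmetric four-derivative non-Riemannian heterotic theory, to the bilinear order in fermions at which that action is known. It also shows that no correction of flux type generates a source in the field equations with an upper $i$, which govern $U$. This is a spacetime counterpart of the worldsheet non-renormalization argument of \cite{Yan}. We do not claim that every string correction is of flux type.

\subsection{Examples}

\paragraph{Type I TNC geometry.} In the parametrization of \cite{GGVZ,L}, the fields do not depend on a coordinate $u$, and
\begin{equation}
\sqrt2\,x=\tau-\aleph+\dd u,\qquad\sqrt2\,\bar x=\tau+\aleph-\dd u.
\end{equation}
We assign $x$ to the Lorentz factor that acts on spinors. The other assignment reverses the signs of $\aleph$ and $u$. The kernel of $\bar x$ projects isomorphically onto the nine-dimensional tangent space, so (\ref{fol}) becomes
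\begin{equation}
\dd(\tau+\aleph)=0,\qquad\lambda=0.\label{tnc}
\end{equation}
Related constraints appear in the null reduction of \cite{BLRR}. The torsion $\dd\tau$ remains arbitrary, as long as $\dd\aleph$ cancels it.

Transverse curves project to the curves along which $\tau$ vanishes. Suppose that every point can be joined by such a curve to a region where (\ref{tnc}) holds. Theorem \ref{main} then says that (\ref{tnc}) is necessary and sufficient for sixteen local supersymmetries. The exception (\ref{contact}) is itself a TNC geometry. With $\sqrt2\,s^1=T+u$ and $\sqrt2\,t^1=T-u$, it has $\tau=\dd T/(1-wy^1)$ and $\aleph=\tau-\dd T$ in the region $wy^1<1$.

\paragraph{Lorentzian heterotic geometry.} Let $\eta_{ab}$ have signature $(9,1)$ and let $\Tr$ be negative definite. The pairing is negative semidefinite on generalized vectors with no vector part. Hence $n\le1$, and $K$ is null or timelike. The timelike case occurs in $D=10$: take for $E_a$ the nine vectors $(\partial_m+\dd z^m)/\sqrt2$ and one unit element of $\mathfrak g$. Then $H^{\mu\nu}$ has rank nine, as in ordinary Newton--Cartan geometry. Wherever $K$ is timelike, Theorem \ref{main}(b) forces a foliation by absolute time, with no boundary condition.

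\paragraph{Type $(5,5)$.} For $\mathfrak g=0$ the leaves are five-dimensional and the index $\bar a$ is absent. Up to Lorentz transformations, the only leaf fields are $d$ and $\rho$, and the leaf theory is the dilatonic supergravity of \cite{dil}. The foliated $(5,5)$ theory is thus a five-parameter family of dilatonic supergravities together with linear equations.

\section{Future directions}

We have constructed a locally supersymmetric theory for each non-Riemannian type, shown that its constraints are forced up to a boundary condition, and reduced its dynamics to the leaves. Three problems remain.

\begin{itemize}
\item We have shown that $\cM$ has a non-foliated part, but we have not classified it. The integrability conditions of (\ref{transport}) should restrict the curved backgrounds on which it exists.
\item Theorem \ref{red}(c) is local and bosonic. On compact leaves the source in (\ref{maxwell}) must be orthogonal to the kernel of the adjoint operator. This can restrict how the leaf moduli depend on $t^i$.
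\item In type II theories the Ramond--Ramond fields carry barred spinor indices, so Lemma \ref{select} does not apply. An analogue of (\ref{transport}) might help to organize the longer sequence of constraints found in \cite{BBLR}.
\end{itemize}

\end{document}
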